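\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand\R{\mathbb R}
\newcommand\E{\mathbf E}
\newcommand\PP{\mathbf P}
\newcommand\NN{\mathbf N}
\newcommand\OO{\mathbf O}
\newcommand\dd{\,\mathrm d}
\newcommand\e{\mathrm e}
\newcommand\la{\lambda}
\newcommand\La{\Lambda}
\newcommand\al{\alpha}
\newcommand\si{\sigma}

\title{The Rigidity Threshold for One-Dimensional\\ Schr\"odinger Operators with White Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

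\begin{abstract}
Let $\hat H=-\Delta+V+\xi$ act on the line or the half line, where $V$ is a confining potential and $\xi$ is a Gaussian white noise. The eigenvalues of $\hat H$ are known to be number rigid when $V$ grows at least linearly. We prove that rigidity is lost for slower growth, and we locate the transition. If $V(x)=U(|x|)$, where $U$ is nondecreasing, grows faster than $\log$, and satisfies $xU'(x)=O(U(x))$, then the spectrum is number rigid if and only if $\int^\infty U(x)x^{-2}\dd x=\infty$. When the integral converges, the conditional law of the eigenvalues in a bounded set, given all the others, is equivalent to a Poisson process. When it diverges, that law is equivalent to the law of a fixed number of independent uniform points. In particular, the stochastic Airy operator is critical among power laws. The proof removes eigenvalues by Darboux transformations and follows the law of the noise by reversing time in the Riccati diffusion.
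\end{abstract}

\section{Introduction}

Let $I$ be the real line or the half line $(0,\infty)$, and let $V:I\to\R$ tend to infinity at infinity. We study the eigenvalues of
\[\hat H:=H+\xi,\qquad H:=-\Delta+V,\]
where $\xi$ is a Gaussian white noise. Gaudreau Lamarre \cite{GL} constructed this operator for every $V$ that grows faster than $\log|x|$, showed that its spectrum is discrete, and proved a Feynman-Kac formula for its semigroup. The best known example is $V(x)=x$ on the half line. This is the stochastic Airy operator, whose eigenvalues form the soft-edge limit of the $\beta$-ensembles \cite{RRV,BV}.

A principal application of the theory in \cite{GL} has been to number rigidity, the property that the points of a process outside a bounded set determine how many points lie inside \cite{GP}. Gaudreau Lamarre, Ghosal and Liao \cite{GGL} proved that the spectrum is number rigid if $V$ grows fast enough. They posed the problem of characterizing, for a given noise, the potentials with this property. They also asked what else can be said about the conditional law of the eigenvalues. For white noise, rigidity is now known whenever $V$ grows at least linearly \cite{GGLL,GL2}. As far as we know, no potential has been shown to give a non-rigid spectrum, and so it was possible that rigidity always holds.

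In this paper we show that there is a phase transition. We find the optimal growth condition for rigidity. For monotone potentials with a mild regularity property, we answer both questions: we characterize rigidity, and we identify the conditional law up to equivalence of measures on each side of the transition.

The rest of the introduction describes the ideas and the earlier work. Section \ref{S:main} contains the statements. The main result is {\bf Theorem \ref{T:main}}, and its principal ingredient is {\bf Theorem \ref{T:tol}}. Section \ref{S:outline} reduces these to a few propositions. The remaining proofs are in Sections \ref{S:rigid} and \ref{S:tech}, and Appendix \ref{A:SL} treats the classical operator theory that we need.

\subsection{Overview of Results}

The location of the transition can be guessed semiclassically. Take an increasing $V$ on the half line with $V(0)=0$. The number of eigenvalues below $E$ is roughly $\pi^{-1}\int(E-V)_+^{1/2}$. To first order, adding $h=2V'/\sqrt V$ to the potential changes this number by
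\[-\frac1{2\pi}\int_{\{V<E\}}\frac{h(x)\dd x}{\sqrt{E-V(x)}}=-\frac1\pi\int_0^E\frac{\dd v}{\sqrt{v(E-v)}}=-1\]
at every energy. Thus $h$ imitates the loss of one eigenvalue. White noise hides a deterministic perturbation exactly when it is square integrable. This suggests that rigidity fails when $\int^\infty (V')^2/V<\infty$.

A proof must deal with the exact positions of infinitely many eigenvalues, so an approximation of this kind is not enough. We use instead the Darboux transformation. On the line, if $\psi$ is the ground state of $\hat H$, with energy $\la$, and $P=-\psi'/\psi$, then
\[V+\xi=\la+P^2-P'.\]
The potential $\la+P^2+P'$ has exactly the same spectrum with $\la$ removed. However, the change $2P'$ is as rough as the noise and depends on all of it, so the Cameron-Martin theorem does not apply.

The two potentials correspond to two ways of reading the path $P$. For the first, $P$ is a diffusion running inward from infinity. For the second to be a deterministic function plus white noise, $P$ should be a diffusion running outward. Up to rare explosions, these descriptions would agree for constant $V$, by reversibility. We show that when $V'/V\in L^2$, the failure of reversibility over the entire half line has finite relative entropy, after a truncation that does not affect null sets. Consequently, up to equivalence of measures, the Darboux transformation preserves the noise and acts only on $V$. If also $V'/\sqrt V\in L^2$, then its action on $V$ can be absorbed into the noise.

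In the opposite direction, we prove rigidity under a condition on the eigenvalues of $H$ that requires no regularity of $V$. The two conditions meet at the integral test in Theorem \ref{T:main}.

\subsection{Motivation and Earlier Work}

\subsubsection{Rigidity of Random Spectra}

Bufetov \cite{Buf} proved rigidity of the Airy process at $\beta=2$ using its determinantal structure. For white noise, semigroup methods then gave rigidity when $V(x)/|x|\to\infty$ \cite{GGL}, for the stochastic Airy operator at every $\beta$ \cite{GGLL}, and whenever $V(x)\geq c|x|-C$ with $c>0$ \cite{GL2}. Djellouli and Gaudreau Lamarre \cite{DG} recently found the order of the covariance of the heat trace for power laws. For sublinear powers the variance diverges at small times, which by itself does not decide rigidity. Djellouli \cite{Dj} proved rigidity for certain heavy-tailed perturbations of rapidly growing potentials. An example of a non-rigid spectrum with a bounded noise appears in \cite{GGL}.

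\subsubsection{Tolerance}

Insertion and deletion tolerance were studied by Holroyd and Soo \cite{HS}. Ghosh and Peres \cite{GP} identified the conditional laws of the Ginibre process and of the Gaussian zeros up to equivalence, and Theorem \ref{T:main} is a statement of that type. Peres and Sly \cite{PS} found a transition between rigidity and tolerance for perturbed lattices. Conditional laws of log-gases are studied in \cite{DHLM} for Sine$_\beta$ and, through logarithmic derivatives, in \cite{Osada} for Airy$_\beta$. For general $V$ no log-gas description of the spectrum is available.

\subsubsection{Sources of the Method}

The deterministic removal of eigenvalues is classical \cite{Crum,Deift}. Cambronero and McKean \cite{CM} used the Riccati map as a change of variables on Wiener space to study the ground state of Hill's equation with white noise, and Section \ref{S:ground} follows that idea. Riccati diffusions also enter the proof that white noise is invariant for KdV on the line \cite{KMV}. Producing a second Brownian motion by reversing a diffusion is the mechanism of the Brownian Burke theorem \cite{OY}. The density computation in Section \ref{S:rev} is a form of the fluctuation relation of Crooks \cite{Crooks}. Our rigidity proof uses the criterion of \cite{GP}, averaging over scales as in \cite{HS,GGLL}, and the Gaussian rotation argument of Maurey and Pisier \cite{Pisier}.

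\section{Main Results}\label{S:main}

The following two assumptions are in force throughout.

\begin{assumption}
Either $I=\R$ ({\bf Case 1}) or $I=(0,\infty)$ ({\bf Case 2}). In Case 2 the boundary condition is $f(0)=0$ ({\bf Case 2-D}) or $f'(0)+\al f(0)=0$ with $\al\in\R$ ({\bf Case 2-R}). The noise is $\xi=\si W'$, where $\si>0$ and $W$ is a standard two-sided Brownian motion.
\end{assumption}

\begin{assumption}\label{A:growth}
$V$ is nonnegative and locally integrable on $\bar I$, and $V(x)/\log|x|\to\infty$ as $|x|\to\infty$.
\end{assumption}

Put $\mathcal E_0(f):=\|f'\|_2^2+\|V^{1/2}f\|_2^2$. By \cite[Propositions 2.9 and 2.10, Section 3.1]{GL}, the form $\mathcal E_0(f)-\al f(0)^2+\xi(f^2)$ almost surely defines a self-adjoint operator $\hat H$ that is bounded below and has compact resolvent. The boundary term is present only in Case 2-R. The smooth compactly supported functions on $\bar I$, vanishing near $0$ in Case 2-D, are a form core. Moreover \cite[Lemma 3.1 and (4.1)]{GL}, almost surely, for every $\theta>0$ there is $c<\infty$ such that
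\begin{equation}\label{E:form}
|\xi(f^2)|+f(0)^2\leq\theta\mathcal E_0(f)+c\|f\|_2^2
\end{equation}
on the form domain. The factor $\frac12$ in front of $\Delta$ in \cite{GL} amounts to a rescaling of $V$, $\si$ and the spectrum.

\begin{definition}
We write $\la_k(\cdot)$ for the $k$-th smallest eigenvalue. Let $\La:=\sum_k\delta_{\la_k(\hat H)}$, and let $\La_A$ be its restriction to $A\subset\R$.
\begin{enumerate}
\item $\La$ is \emph{number rigid} if, for every bounded Borel set $A$, the number $\La(A)$ is almost surely equal to a measurable function of $\La_{A^c}$.
\item $\La$ is \emph{fully tolerant} if, for every bounded Borel set $A$, the conditional law of $\La_A$ given $\La_{A^c}$ is almost surely equivalent to the law of the unit-rate Poisson process on $A$.
\end{enumerate}
\end{definition}

Here two measures are equivalent if they have the same null sets. In a fully tolerant process, every number of points in an interval has positive conditional probability. Such a process is insertion and deletion tolerant, and it is not number rigid.

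\subsection{Rigidity}

\begin{theorem}\label{T:rigid}
$\La$ is number rigid if the eigenvalues of the deterministic operator $H$ satisfy
\begin{equation}\label{E:series}
\sum_{k=1}^\infty\frac{\la_k(H)_+^{3/2}}{k^2}=\infty.
\end{equation}
\end{theorem}

\begin{remark}
If $V(x)\geq c|x|-C$, then $\la_k(H)\geq c'k^{2/3}$ for large $k$. Thus Theorem \ref{T:rigid} contains the rigidity results of \cite{GGL,GGLL,GL2} for scalar white noise on unbounded intervals. It also covers some sublinear potentials.
\end{remark}

\subsection{Tolerance}

\begin{assumption}\label{A:reg}
$V$ is locally square integrable on $\bar I$. For some $x_0>0$, it is positive and locally absolutely continuous on $\{x\in I:|x|\geq x_0\}$, and $V'/V$ is square integrable on that set.
\end{assumption}

\begin{theorem}\label{T:tol}
Suppose that Assumption \ref{A:reg} holds.
\begin{enumerate}
\item For every bounded Borel set $A$ of positive measure, the conditional law of $\La_A$ given $\La_{A^c}$ and $\La(A)$ is almost surely equivalent to the law of $\La(A)$ independent uniform points in $A$.
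\item $\La$ is fully tolerant if, in addition,
\begin{equation}\label{E:finite}
\int_{x_0}^\infty\frac{V'(x)^2}{V(x)}\dd x<\infty.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
Monotonicity of $V$ is not assumed, and in Case 1 condition \eqref{E:finite} is needed at one end only. In view of \cite{Osada}, we do not claim novelty for part (1) in the special case of the Airy$_\beta$ process.
\end{remark}

\subsection{Main Result}

\begin{theorem}[Rigidity Threshold]\label{T:main}
Let $U:[0,\infty)\to[0,\infty)$ be nondecreasing with $U(x)/\log x\to\infty$, and put
\[\mathcal I(U):=\int_1^\infty\frac{U(x)}{x^2}\dd x.\]
\begin{enumerate}
\item Suppose that, for large $x$, $U$ is locally absolutely continuous and $xU'(x)\leq CU(x)$. Let $V(x)=U(|x|)$.
\begin{enumerate}
\item If $\mathcal I(U)=\infty$, then $\La$ is number rigid. For every bounded Borel set $A$ of positive measure, the conditional law of $\La_A$ given $\La_{A^c}$ is almost surely equivalent to that of $\La(A)$ independent uniform points in $A$.
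\item If $\mathcal I(U)<\infty$, then $\La$ is fully tolerant.
\end{enumerate}
\item With no regularity assumption on $U$, the spectrum is number rigid for every potential satisfying $V(x)\geq U(|x|)$ if and only if $\mathcal I(U)=\infty$.
\end{enumerate}
\end{theorem}

The threshold depends neither on the strength of the noise nor on the boundary condition.

\subsection{Optimality and Examples}

\begin{example}
Every concave $U$ satisfies the regularity condition in Theorem \ref{T:main} (1). In each of the following families, the spectrum is fully tolerant whenever it is not number rigid.
\begin{enumerate}
\item $V(x)=|x|^\kappa$ with $\kappa>0$ gives a rigid spectrum if and only if $\kappa\geq1$.
\item A locally bounded $V$ equal to $|x|/(\log|x|)^\kappa$ for large $|x|$ gives a rigid spectrum if and only if $\kappa\leq1$.
\item On the line, $V(x)=x_+^\kappa+x_-^{\kappa'}$ with $\kappa,\kappa'>0$ gives a rigid spectrum if and only if $\min(\kappa,\kappa')\geq1$. This follows from Theorems \ref{T:main} (2) and \ref{T:tol} (2).
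\end{enumerate}
\end{example}

Some regularity is necessary in Theorem \ref{T:main} (1b).

\begin{proposition}\label{P:stair}
For every $\kappa\in(\frac12,1)$ there is a nondecreasing step function $U(x)\leq x^\kappa$ such that, in Case 1, $V(x)=U(|x|)$ satisfies Assumption \ref{A:growth} and $\La$ is number rigid.
\end{proposition}

Thus increasing the potential can destroy rigidity, and no growth condition is both necessary and sufficient among all potentials. We do not classify the irregular potentials below the threshold, and we do not treat colored noises.

\section{Proof Outline}\label{S:outline}

We write $\nu\approx\nu'$ for equivalence of measures. This relation is preserved by images, restrictions, products, and integration over a parameter. Some measures below are infinite because they involve Lebesgue measure on $\R$. Replacing the latter by a Gaussian measure makes them finite without changing their null sets.

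Let $\PP_V$ be the law of the continuous function $Q(x)=\int_0^xV+\si W(x)$ on $\bar I$. By the Cameron-Martin theorem,
\begin{equation}\label{E:CM}
\PP_{V+h}\approx\PP_V,\qquad h\in L^2(I).
\end{equation}

\subsection{Outline for Theorem \ref{T:tol}}

\subsubsection{Step 1. Partner Potentials}

Call $V:[0,\infty)\to[1,\infty)$ \emph{regular} if it is locally absolutely continuous, $V'/V\in L^2$, and $V(x)/\log x\to\infty$. By \eqref{E:CM}, we may modify the potential in Theorem \ref{T:tol} on a compact set. We therefore assume that $V$ is regular in Case 2, and that both halves $V_\pm(x):=V(\pm x)$, $x>0$, are regular in Case 1.

\begin{lemma}\label{L:partner}
Let $V$ be regular, let $u$ be a positive square-integrable solution of $u''=Vu$, and put $p:=-u'/u$. Then $p$ is $C^1$, and
\[p\geq1,\qquad p^2-p'=V,\qquad\lim_{x\to\infty}p(x)^2/V(x)=1,\qquad p'/p\in L^2.\]
There is a regular $V^{(1)}$ such that $V^{(1)}-(p^2+p')\in L^2$. If $V'/\sqrt V\in L^2$, then one can take $V^{(1)}=V$.
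\end{lemma}

This is proved in Section \ref{S:partner}. We fix such a \emph{partner} $V^{(1)}$, choosing $V^{(1)}=V$ when $V'/\sqrt V\in L^2$. We put $V^{(0)}:=V$ and $V^{(j+1)}:=(V^{(j)})^{(1)}$.

\subsubsection{Step 2. Darboux Transformations}

Let $Q$ be continuous on $\bar I$ with $Q(0)=0$. A \emph{solution at energy $\la$} is a $C^1$ function $u$, not identically zero, such that $u'(y)-u'(x)=\int_x^yu\dd Q-\la\int_x^yu$. For compactly supported $f$, put $\mathfrak t_Q(f):=\int f'^2+\int f^2\dd Q$. We call $Q$ \emph{confining} if the infimum of $\mathfrak t_Q(f)/\|f\|_2^2$ over smooth $f$ compactly supported in $\{|x|>R\}$ tends to infinity with $R$.

For confining $Q$, closing this form defines an operator $H(Q)$ on the line. On the half line, closing $\mathfrak t_Q(f)-\al f(0)^2$ defines $H^\al(Q)$, and we let $\al=-\infty$ denote the Dirichlet condition. The lowest eigenvalues are denoted by $\la_1(Q)$ and $\la_1^\al(Q)$. By \eqref{E:form}, $\PP_V$-almost every $Q$ is confining, and the corresponding operator is $\hat H$. The next two lemmas are classical; see Appendix \ref{A:SL}.

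\begin{lemma}\label{L:sturm}
Let $Q$ be confining. The spectrum is discrete, simple and bounded below. For every $\la\in\R$ and each infinite end $\pm\infty$ of $I$, there is a solution $u^\pm_\la$, unique up to a factor, that is square integrable near that end.
\begin{enumerate}
\item In Cases 1 and 2-R, the ground state is, up to a factor, the only square-integrable solution at any energy that satisfies the boundary condition and has no zero in $\bar I$.
\item $u^+_\la$ has no zero in $[c,\infty)$ if and only if $\la$ is strictly below the Dirichlet spectrum on $(c,\infty)$. For such $\la$, the function $\la\mapsto-(u_\la^+)'(c)/u^+_\la(c)$ is analytic with negative derivative. For $c=0$, it exceeds $\al$ if and only if $\la<\la_1^\al(Q)$.
\item On the half line, the solution with $\phi(0)=1$ and $\phi'(0)=a$ has no zero if and only if $\la\leq\la_1^{-a}(Q)$. Equality holds for at most one $a$.
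\item On the line, if $\la<\la_1(Q)$, then $u^+_\la$ and $u^-_\la$ are linearly independent and have no zeros. If $\la>\la_1(Q)$, then every solution has a zero.
\end{enumerate}
\end{lemma}

For $\la\in\R$ and a continuous function $P$, define
\[Q^\pm_\la[P](x):=\int_0^x(\la+P^2)\pm\big(P(x)-P(0)\big).\]
A positive $C^1$ function $u$ is a solution at energy $\la$ if and only if $Q=Q^-_\la[-u'/u]$, or equivalently $Q=Q^+_\la[u'/u]$. This is the Riccati equation.

\begin{lemma}\label{L:darboux}
Suppose that $Q^\pm=Q_\la^\pm[P]$ are both confining, and put $\psi(x)=\exp(-\int_0^xP)$. Consider one of the pairs
\[\big(H(Q^-),H(Q^+)\big),\qquad\big(H^{P(0)}(Q^-),H^{-\infty}(Q^+)\big),\qquad\big(H^{-\infty}(Q^-),H^{-P(0)}(Q^+)\big).\]
Both operators are at least $\la$, and they have the same eigenvalues in $(\la,\infty)$. The first has eigenvalue $\la$ if and only if it is not a Dirichlet operator and $\psi\in L^2$. The same holds for the second with $1/\psi$ in place of $\psi$.
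\end{lemma}

Note that $\psi$ and $1/\psi$ cannot both be square integrable.

\subsubsection{Step 3. Time Reversal}

\begin{definition}
Let $V$ be regular on the half line, and let $\la,a\in\R$. We define two subprobability measures on continuous paths.
\begin{enumerate}
\item The \emph{inward law} $\NN_\la$ is the law of $P=-(u^+_\la)'/u^+_\la$ under $\PP_V$, restricted to the event that $u^+_\la$ has no zero in $[0,\infty)$.
\item The \emph{outward law} $\OO^a_\la$ is the law of $P=\phi'/\phi$ under $\PP_{V^{(1)}}$, restricted to the event that $\phi$ has no zero. Here $\phi$ is the solution at energy $\la$ with $\phi(0)=1$ and $\phi'(0)=a$.
\end{enumerate}
On the line, $\OO^a_\la$ is defined in the same way, using the potential with halves $V_\pm^{(1)}$.
\end{definition}

The function $Q$ is recovered as $Q^-_\la[P]$ in (1), and as $Q^+_\la[P]$ in (2). The following proposition, proved in Section \ref{S:rev}, is the central step.

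\begin{proposition}\label{P:rev}
For every regular $V$ and every $\la\in\R$, we have $\NN_\la\approx\int_\R\OO^a_\la\dd a$.
\end{proposition}

In Section \ref{S:ground} we pass from a fixed energy to the random ground state energy.

\begin{proposition}\label{P:ground}
Let $\psi$ be the ground state of $\hat H$. The law of $\big(\la_1(\hat H),-\psi'/\psi\big)$ is equivalent to
\[\mathrm d\la\int_\R\OO^a_\la(\mathrm dP)\dd a\quad\text{in Case 1},\qquad\mathrm d\la\,\OO^\al_\la(\mathrm dP)\quad\text{in Case 2-R}.\]
\end{proposition}

\subsubsection{Step 4. Removing the Lowest Eigenvalue}

We view a spectrum as an increasing sequence $s=(s_1,s_2,\ldots)$. For a measure $\nu$ on such sequences, let $J\nu$ be the image of $\mathbf 1_{\{\la<s_1\}}\dd\la\,\nu(\mathrm ds)$ under $(\la,s)\mapsto(\la,s_1,s_2,\ldots)$. Let $\mu_j$ be the law of the spectrum when the potential on the positive half line is replaced by its $j$-th partner. Thus $\mu_0$ is the law of $\La$.

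\begin{proposition}\label{P:shift}
In all cases, $\mu_0\approx J\mu_2$.
\end{proposition}

\begin{proof}[Proof in Case 2]
Write $\mu_j^\al$ to display the boundary condition, and put
\[\nu_j^\beta:=\int_{-\infty}^\beta\mu_j^\al\dd\al,\qquad\beta\in(-\infty,\infty].\]
Fix $\la\in\R$ and $\al\in[-\infty,\infty)$. By Lemma \ref{L:sturm} (2), restricting $\PP_V$ to $\{\la<\la_1^\al\}$ amounts to restricting $\NN_\la$ to $\{P(0)>\al\}$. By Proposition \ref{P:rev}, the result is equivalent to $\int_\al^\infty\OO_\la^a\dd a$. For almost every such path, both $Q^\pm_\la[P]$ are confining and $\exp(-\int P)\in L^2$. Hence the Dirichlet spectrum of $Q^-_\la[P]$ is the spectrum of $H^{-P(0)}(Q^+_\la[P])$. Lemma \ref{L:sturm} (3) now gives
\begin{equation}\label{E:DR}
\PP_V\big[\la<\la_1^\al(Q),\ \operatorname{spec}H^{-\infty}(Q)\in\mathrm ds\big]\approx\mathbf 1_{\{\la<s_1\}}\,\nu_1^{-\al}(\mathrm ds).
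\end{equation}
Taking $\al=-\infty$ and letting $\la\to-\infty$ along the integers, we obtain
\begin{equation}\label{E:D}
\mu_0^{-\infty}\approx\nu_1^\infty.
\end{equation}

Next let $\al\in\R$. By Proposition \ref{P:ground} and Lemmas \ref{L:sturm} (3) and \ref{L:darboux}, $\mu_0^\al$ is equivalent to the image of
\[\mathbf 1_{\{\la<\la_1^{-\al}(Q)\}}\dd\la\,\PP_{V^{(1)}}(\mathrm dQ)\]
under $(\la,Q)\mapsto(\la,\operatorname{spec}H^{-\infty}(Q))$. Apply \eqref{E:DR} with $V^{(1)}$ and $-\al$ in place of $V$ and $\al$, and integrate in $\la$. This yields
\begin{equation}\label{E:R}
\mu_0^\al\approx J\nu_2^\al.
\end{equation}
Since $\int_{-\infty}^\beta\nu_2^\al\dd\al\approx\nu_2^\beta$, integrating \eqref{E:R} gives
\begin{equation}\label{E:nu}
\nu_0^\beta\approx J\nu_2^\beta,\qquad\beta\in(-\infty,\infty].
\end{equation}
These relations hold for every regular potential, so all their lower indices may be increased by the same integer. Comparing \eqref{E:R} and \eqref{E:nu} shows that $\mu_j^\al\approx\nu_j^\al$ for every real $\al$. Thus \eqref{E:R} reads $\mu_0^\al\approx J\mu_2^\al$. For the Dirichlet condition, \eqref{E:D} and \eqref{E:nu} give
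\[\mu_0^{-\infty}\approx\nu_1^\infty\approx J\nu_3^\infty\approx J\mu_2^{-\infty}.\qedhere\]
\end{proof}

\begin{proof}[Proof in Case 1]
Let $\PP_{i,j}$ be the law of $Q$ for the potential with halves $V_-^{(i)}$ and $V_+^{(j)}$, and let $\mu_{i,j}$ be the law of its spectrum. Consider the set of slopes $a$ for which the solution with $\phi(0)=1$ and $\phi'(0)=a$ has no zero. By Lemma \ref{L:sturm} (4), it contains an interval if $\la<\la_1(Q)$ and is empty if $\la>\la_1(Q)$. Hence the map $(\la,P)\mapsto(\la,Q^+_\la[P])$ sends the measure in Proposition \ref{P:ground} to one equivalent to $\mathbf 1_{\{\la<\la_1(Q)\}}\dd\la\,\PP_{1,1}(\mathrm dQ)$. By Lemma \ref{L:darboux},
\begin{equation}\label{E:line}
\mu_{0,0}\approx J\mu_{1,1}.
\end{equation}

We claim that $\mu_{1,0}\approx\mu_{0,1}$. Fix $\la$ that is not an atom of the lowest eigenvalue under either law. Let $\NN_\pm$ and $\OO^a_\pm$ be the half-line laws for $V_\pm$ at energy $\la$. Encode a path $P$ on $\R$ by the pair $P_\pm(x):=P(\pm x)$, $x\geq0$.

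Under $\PP_{1,0}$ restricted to $\{\la<\la_1\}$, the path $P=-(u_\la^+)'/u^+_\la$ satisfies $Q=Q_\la^-[P]$. By Lemma \ref{L:sturm} (4) and the independence of the two halves of the noise, its law is
\[\NN_+(\mathrm dP_+)\,\OO_-^{P_+(0)}(\mathrm dP_-).\]
Under $\PP_{0,1}$ restricted to $\{\la<\la_1\}$, the path $P=(u_\la^-)'/u^-_\la$ satisfies $Q=Q_\la^+[P]$ and has law
\[\NN_-(\mathrm dP_-)\,\OO_+^{P_-(0)}(\mathrm dP_+).\]
By Proposition \ref{P:rev}, both laws are equivalent to $\int\OO_-^a\otimes\OO_+^a\dd a$. For almost every such path, neither $H(Q_\la^\pm[P])$ has eigenvalue $\la$, so their spectra coincide by Lemma \ref{L:darboux}. Thus $\mu_{1,0}\approx\mu_{0,1}$ on $\{s_1>\la\}$, and the claim follows by letting $\la\to-\infty$.

With $V_+^{(1)}$ in place of $V_+$, the claim gives $\mu_{1,1}\approx\mu_{0,2}$. Together with \eqref{E:line}, this is the assertion.
\end{proof}

\subsubsection{Step 5. Conditional Laws}

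We now prove Theorem \ref{T:tol}. Iterating Proposition \ref{P:shift} gives $\mu_0\approx J^n\mu_{2n}$ for every $n\geq0$. Fix $E>\sup A$, and let $\rho_n$ be the restriction of $\mu_{2n}$ to $\{s_1>E\}$. On the event that exactly $n$ points lie in $(-\infty,E]$, the measure $J^n\mu_{2n}$ is the product of Lebesgue measure on $\{t_1<\cdots<t_n\leq E\}$ and $\rho_n$.

Let $\Pi$ be the law of the Poisson process on $(-\infty,E]$ with intensity $\e^t\dd t$. Put $\rho:=\sum_n2^{-n}\rho_n$ and $h_n:=\mathrm d\rho_n/\mathrm d\rho$. Summing over $n$, we find that the law of $(\La_{(-\infty,E]},\La_{(E,\infty)})$ is equivalent to
\begin{equation}\label{E:product}
\mathbf 1_{\{h_{|\eta|}(s)>0\}}\,\Pi(\mathrm d\eta)\,\rho(\mathrm ds),
\end{equation}
where $|\eta|$ is the number of points of $\eta$. Under $\Pi$, the configurations inside and outside $A$ are independent, and the law of the former is equivalent to the unit-rate Poisson law. The indicator in \eqref{E:product} depends on the configuration in $A$ only through its cardinality. Therefore the conditional law of $\La_A$ given $\La_{A^c}$ is equivalent to the Poisson law restricted to a set of cardinalities determined by $\La_{A^c}$. Conditioning also on $\La(A)$ proves part (1).

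If \eqref{E:finite} holds, then $\mu_{2n}=\mu_0$ for all $n$ by our choice of partners. The indicator in \eqref{E:product} is then equal to one almost everywhere, which proves part (2).\qed

\subsection{Proof of Theorem \ref{T:main}}

Put $N(E):=1+\#\{k:\la_k(H)\leq E\}$. Since $1/N(E)=\sum_k\mathbf 1_{\{\la_k(H)>E\}}/(k(k+1))$, we have
\begin{equation}\label{E:count}
\int_0^\infty\frac{\sqrt E}{N(E)}\dd E=\frac23\sum_{k=1}^\infty\frac{\la_k(H)_+^{3/2}}{k(k+1)}.
\end{equation}
Let $m(E):=\sup(\{1\}\cup\{x:U(x)\leq E\})$, so that $\mathcal I(U)=\int_0^\infty\mathrm dE/m(E)$ by Tonelli's theorem. Suppose that $V(x)\geq U(|x|)$. Then $V>E$ for $|x|>m(E)$, and changing the boundary condition at $0$ changes $N$ by at most one. Neumann bracketing at $\pm m(E)$ therefore gives $N(E)\leq Cm(E)\sqrt E$ for $E\geq1$. If $\mathcal I(U)=\infty$, then \eqref{E:count} is infinite, and $\La$ is number rigid by Theorem \ref{T:rigid}.

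In part (1), for large $x$ we have $0\leq U'/U\leq C/x$ and $(U')^2/U\leq C^2U/x^2$. Hence Assumption \ref{A:reg} holds, and so does \eqref{E:finite} when $\mathcal I(U)<\infty$. Part (1) now follows from Theorem \ref{T:tol} and the preceding paragraph.

It remains to find a non-rigid $V\geq U(|\cdot|)$ when $\mathcal I(U)<\infty$. Let $w(2^j):=U(2^{j+1})^{1/2}$ for $j\geq0$, interpolate linearly, and let $w=w(1)$ on $[0,1]$. Then $w^2\geq U$ and
\[\int_0^\infty(w')^2\leq\sum_{j\geq0}2^{-j}U(2^{j+2})<\infty.\]
Theorem \ref{T:tol} (2) applies to $V(x)=w(|x|)^2$.\qed

\section{Proof of Theorem \ref{T:rigid} and Proposition \ref{P:stair}}\label{S:rigid}

We use the criterion of \cite[Theorem 6.1]{GP} in the following form. Write $\La(f):=\sum_kf(\la_k(\hat H))$. Suppose that $f_n\to1$ uniformly on bounded sets and that $\La(f_n)-m_n\to0$ in probability for some constants $m_n$. Then $\La(A)$ is the limit in probability of $m_n-\La(f_n\mathbf 1_{A^c})$, so $\La$ is number rigid.

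\subsection{Proof of Theorem \ref{T:rigid}}

\subsubsection{Step 1. A Gradient Bound}

In this proof, put $\al=0$ outside Case 2-R. Let $K(\xi)$ be the least $K\geq0$ such that
\[|\xi(f^2)|+|\al|f(0)^2\leq\tfrac12\mathcal E_0(f)+K\|f\|_2^2\]
on the form domain. It is finite by \eqref{E:form}. Write $\la_k$ and $\psi_k$ for the eigenvalues and normalized eigenfunctions of $\hat H$.

Let $E>K(\xi)$. Every $f$ in the span of $\{\psi_k:\la_k\leq2E\}$ satisfies $\mathcal E_0(f)\leq6E\|f\|_2^2$. Hence $f(x)^2\leq2\|f\|_2\|f'\|_2\leq5\sqrt E\|f\|_2^2$ for all $x$. The min-max principle, and the choice $f=\sum_{\la_k\leq2E}\psi_k(x)\psi_k$, give
\begin{equation}\label{E:proj}
\#\{k:\la_k\leq2E\}\leq N(6E),\qquad\sum_{\la_k\leq2E}\psi_k(x)^2\leq5\sqrt E.
\end{equation}

Let $\chi$ be smooth, with $\chi=1$ on $(-\infty,1]$, $\chi=0$ on $[2,\infty)$, and $|\chi'|\leq2$. Put
\[g_j:=2^{-j}\sum_k\chi'(2^{-j}\la_k)\psi_k^2,\qquad c_j:=\frac{2^{3j/2}}{N(6\cdot2^j)}.\]
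If $2^j>K(\xi)$, then \eqref{E:proj} gives $c_j\|g_j\|_1\leq2\cdot2^{j/2}$ and $\|g_j\|_\infty\leq10\cdot2^{-j/2}$.

By \eqref{E:series}, \eqref{E:count} and the monotonicity of $N$, we have $\sum_jc_j=\infty$. For each $n$, choose $n'$ with $S_n:=\sum_{j=n}^{n'}c_j\geq n$, and set
\[f_n(\la):=\frac1{S_n}\sum_{j=n}^{n'}c_j\chi(2^{-j}\la).\]
Then $f_n=1$ on $(-\infty,2^n]$. On the event $\{K(\xi)<2^n\}$,
\begin{equation}\label{E:grad}
\Big\|\sum_kf_n'(\la_k)\psi_k^2\Big\|_2^2
\leq\frac2{S_n^2}\sum_{n\leq i\leq j\leq n'}c_ic_j\|g_i\|_1\|g_j\|_\infty
\leq\frac{40}{S_n^2}\sum_{j=n}^{n'}c_j\sum_{i\leq j}2^{(i-j)/2}\leq\frac Cn.
\end{equation}

\subsubsection{Step 2. Gaussian Rotation}

Let $\tilde\xi$ be an independent copy of $\xi$. For $0\leq\theta\leq\pi/2$, put
\[\xi_\theta:=\xi\cos\theta+\tilde\xi\sin\theta,\qquad\xi_\theta^\perp:=-\xi\sin\theta+\tilde\xi\cos\theta.\]
For each $\theta$, these are independent copies of $\xi$. Applying \eqref{E:form} to $\xi$ and $\tilde\xi$ shows that $K^*:=\sup_\theta K(\xi_\theta)$ is almost surely finite. It also shows that $H+\xi_\theta$ is an analytic family of type (B) \cite[Section VII.4]{Kato}. Its eigenvalues are simple, so they are analytic in $\theta$, with derivatives $\xi^\perp_\theta(\psi_{k,\theta}^2)$. If $\La_\theta$ denotes its spectrum, then
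\[\La_{\pi/2}(f_n)-\La_0(f_n)=\int_0^{\pi/2}X_{n,\theta}\dd\theta,\qquad X_{n,\theta}:=\sum_kf_n'(\la_{k,\theta})\,\xi_\theta^\perp(\psi_{k,\theta}^2).\]
The number of nonzero terms is bounded in $\theta$ by \eqref{E:proj}.

Given $\xi_\theta$, the variable $X_{n,\theta}$ is a centered Gaussian. By \eqref{E:grad}, its variance is at most $C\si^2/n$ when $K(\xi_\theta)<2^n$. Hence, for every $\varepsilon>0$,
\[\PP\big[|\La_{\pi/2}(f_n)-\La_0(f_n)|>\varepsilon\big]\leq\PP[K^*\geq2^n]+\frac{C\si}{\varepsilon\sqrt n}\longrightarrow0.\]
The spectra $\La_0$ and $\La_{\pi/2}$ are independent copies of $\La$. By the symmetrization inequality, $\La(f_n)$ minus its median tends to zero in probability. This proves the theorem.\qed

\subsection{Proof of Proposition \ref{P:stair}}

Choose $b\in(\frac12,\kappa)$ and $M>1$ with $\kappa/M<2b-1$. Let $L_k:=2^{M^k}$ for $k\geq0$. Put $U=0$ on $[0,L_0)$ and $U=L_k^\kappa$ on $[L_k,L_{k+1})$. Then $x^{\kappa/M}\leq U(x)\leq x^\kappa$ for $x\geq L_0$.

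Take $k$ large, and write $L=L_k$, $v=L^{\kappa/M}$ and $\tau=L^{-b}$. We have $V\leq v$ on $(-L,L)$, and for $s\geq\tau$,
\begin{equation}\label{E:vol}
\int_\R\e^{-sV}\leq2L+2\sum_{j\geq k}L_j^M\exp(-L_j^{\kappa-b})=2L+o(1).
\end{equation}

Let $T(t):=\operatorname{Tr}\e^{-t\hat H}$ and $s,t\in\{\tau,4\tau\}$. Let $\ell$ and $\tilde\ell$ be the occupation densities of independent Brownian bridges from $0$ to $0$, with variance parameter $2$ and durations $s$ and $t$. Write $\ell_x:=\ell(\cdot-x)$. The trace formula \cite[Theorem 2.24]{GL} reads
\[T(s)=\frac1{\sqrt{4\pi s}}\int_\R\E\big[\e^{-\langle\ell_x,V\rangle-\xi(\ell_x)}\,\big|\,\xi\big]\dd x.\]
Averaging over the noise as in \cite{GGL} gives
\[\operatorname{Cov}[T(s),T(t)]=\frac1{4\pi\sqrt{st}}\,\E\iint\e^{-\langle\ell_x+\tilde\ell_y,V\rangle+\frac{\si^2}2(\|\ell\|_2^2+\|\tilde\ell\|_2^2)}\big(\e^{\si^2\langle\ell_x,\tilde\ell_y\rangle}-1\big)\dd x\dd y.\]
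We have $\int\langle\ell_x,\tilde\ell_y\rangle\dd y=st$. Also, $s^{-3/2}\|\ell\|_2^2$ has a fixed law with all exponential moments \cite[Lemma 5.11]{GL}.

For an upper bound, use $\e^u-1\leq u\e^u$, the Cauchy-Schwarz inequality, and Jensen's inequality $\int\e^{-\langle\ell_x,V\rangle}\dd x\leq\int\e^{-sV}$. By \eqref{E:vol}, the expectation above is at most
\[\si^2st\,(2L+o(1))\big(1+O(\tau^{3/2})\big).\]
For a lower bound, use $\e^u-1\geq u$, restrict to $|x|<L-3$, and require both bridges to stay in $[-1,1]$. Whenever $\ell_x$ and $\tilde\ell_y$ then overlap, both are supported in $(-L,L)$. The expectation is therefore at least $\si^2st\,(2L-6)\,\e^{-8\tau v}(1-O(\tau))$. Thus
\[\operatorname{Cov}[T(s),T(t)]=\frac{\si^2\sqrt{st}}{4\pi}\big(2L+O(1+L\tau v)\big).\]
The leading terms cancel in the variance of $2T(\tau)-T(4\tau)$, because $2\sqrt\tau-\sqrt{4\tau}=0$. That variance is therefore $O(L^{-b}+L^{1-2b+\kappa/M})$, which tends to zero. Since $2\e^{-\tau\la}-\e^{-4\tau\la}\to1$ uniformly on bounded sets, $\La$ is number rigid.\qed

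\section{Proof of Theorem \ref{T:tol}}\label{S:tech}

It remains to prove Lemma \ref{L:partner} and Propositions \ref{P:rev} and \ref{P:ground}. We begin with an elementary bound.

\begin{lemma}\label{L:schur}
Let $w:[0,\infty)\to[1,\infty)$ be locally absolutely continuous with $w'/w\in L^2$. For $c>0$ and $m\geq0$, the kernel
\[k(x,y):=w(x)\Big(\frac{w(y)}{w(x)}\Big)^m\exp\big(-cd-c\,w(x)\min(d,1)\big),\qquad d:=|x-y|,\]
defines a bounded operator on $L^2(0,\infty)$.
\end{lemma}

\begin{proof}
By Cauchy-Schwarz, $|\log w(x)-\log w(y)|\leq C\sqrt d$. For $d\geq1$, this gives $k\leq C\e^{Cm\sqrt d-cd}$. For $d\leq1$, it gives $k\leq Cw\e^{-c'wd}$, where $w$ may be taken to be either $w(x)$ or $w(y)$. The integrals of $k$ in each variable are therefore uniformly bounded, and the Schur test applies.
\end{proof}

\subsection{Proof of Lemma \ref{L:partner}}\label{S:partner}

The Riccati equation gives $p\in C^1$ and $p^2-p'=V$. Moreover,
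\[p(x)=\min\Big\{\int_x^\infty(f'^2+Vf^2):f(x)=1\Big\},\]
so $V\geq1$ implies $p\geq1$. Put $w:=\sqrt V$, and let $w_-$ and $w_+$ be its minimum and maximum on $[x,x+1]$. Imposing a Neumann or a Dirichlet condition at $x+1$ yields
\[w_-\tanh w_-\leq p(x)\leq w_+\coth w_+.\]
As $x\to\infty$ we have $w_-\to\infty$, and $w_+/w_-\to1$ because $V'/V\in L^2$. Thus $p/w\to1$.

Differentiating $p'=p^2-V$ shows that $(u^2p')'=-u^2V'$. Also $u^2p'\to0$, since $u^2\leq C\e^{-2x}$ and $|p'|\leq CV\leq C\e^{C\sqrt x}$. Hence, for $\theta\in\{0,1\}$,
\[\frac{|p'(x)|}{w(x)^\theta}\leq\int_x^\infty w(x)\Big(\frac{w(y)}{w(x)}\Big)^{1+\theta}\e^{-2\int_x^yp}\,\frac{|V'(y)|}{w(y)^{1+\theta}}\dd y.\]
We have $2\int_x^yp\geq d+c\,w(x)\min(d,1)$ with $d=y-x$, so Lemma \ref{L:schur} applies. With $\theta=1$, it gives $p'/p\in L^2$. With $\theta=0$, it gives $p'\in L^2$ whenever $V'/\sqrt V\in L^2$.

Finally, let $\tilde V:=p^2+p'=2p^2-V$. Then $\tilde V/V\to1$ and $\tilde V'/V=(4pp'-V')/V\in L^2$. A modification of $\tilde V$ on a compact set is therefore regular. If $V'/\sqrt V\in L^2$, then $\tilde V-V=2p'\in L^2$.\qed

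\subsection{Proof of Proposition \ref{P:rev}}\label{S:rev}

We use the following form of Girsanov's theorem, obtained by stopping at the exit times of bounded intervals.
\begin{itemize}
\item[(G)] Let $f(x,z)$ be continuous and locally Lipschitz in $z$. On a compact time interval, the law of the solution of $\mathrm dZ=f(x,Z)\dd x+\si\dd W$ started at $z$, restricted to non-explosion, is equivalent to the law of $z+\si W$.
\end{itemize}

\subsubsection{Step 1. Centering}

Let $p$ be as in Lemma \ref{L:partner}. Choose a $C^1$ function $p_\la\geq1$ equal to $\sqrt{p^2-\la}$ for large $x$. Then $p'-p_\la'=O(|p'|/p^2)$ at infinity, so this difference is square integrable. Thus $V$ and $V^{(1)}$ differ by $L^2$ functions from $\la+p_\la^2-p_\la'$ and $\la+p_\la^2+p_\la'$, respectively. By \eqref{E:CM}, we may use the latter potentials to define $\NN_\la$ and $\OO^a_\la$.

From now on we write $p$ for $p_\la$. We still have $p\geq1$, $p'/p\in L^2$ and $p(x)^2/\log x\to\infty$. In terms of $Z:=P-p$, the Riccati equations become
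\begin{align}
\mathrm dZ&=(2pZ+Z^2)\dd x-\si\dd W&&\text{(inward)},\label{E:in}\\
\mathrm dZ&=-(2pZ+Z^2)\dd x+\si\dd W&&\text{(outward)}.\label{E:out}
\end{align}
These are pathwise integral equations. Let $\NN$ and $\OO$ be the laws of $Z$ under $\NN_\la$ and $\int\OO_\la^a\dd a$. We must show that $\NN\approx\OO$.

\subsubsection{Step 2. Truncated Diffusions}

For $r\geq1$ and $z\in\R$, define
\[F(r,z):=2rz+2\int_0^z\max\{-r/2,\min\{u,r/2\}\}\dd u,\qquad\Phi(r,z):=\int_0^zF(r,u)\dd u,\]
and put $G:=\partial_r\Phi$. Then $F(r,z)=2rz+z^2$ for $|z|\leq r/2$. Also $F(r,0)=G(r,0)=0$, and
\begin{equation}\label{E:F}
r\leq\partial_zF\leq3r,\qquad|\partial_zG|=|\partial_rF|\leq3|z|.
\end{equation}

For a continuous function $r:\R\to[1,\infty)$, consider
\begin{equation}\label{E:trunc}
\mathrm dZ=-F(r(x),Z)\dd x+\si\dd W.
\end{equation}
By \eqref{E:F}, two solutions with the same noise approach each other at least at the rate $\e^{-x}$. Since $zF(r,z)\geq z^2$, It\^o's formula shows that a solution started from $0$ satisfies $\E[Z(x)^2]\leq\si^2/2$. As the starting time tends to $-\infty$, these solutions therefore converge in mean square, locally uniformly in $x$. We call the limit the \emph{solution started from $-\infty$}. It satisfies the same moment bound. If $r$ is constant on $(-\infty,x]$, then $Z(x)$ has the invariant law
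\[\pi_r(\mathrm dz)\propto\e^{-2\Phi(r,z)/\si^2}\dd z.\]

We also need a pathwise bound. Let $Y(x):=\si\int_{-\infty}^x\e^{-(x-y)}\dd W(y)$. On an interval where $Z>0$, the function $\e^x(Z-Y)$ is nonincreasing, and where $Z<0$ it is nondecreasing. For a solution started from $0$, comparison with its last zero before $x$ gives
\[|Z(x)|\leq2\sup_y\e^{-|x-y|}|Y(y)|.\]
This bound passes to the limit. The continuous stationary Gaussian process $Y$ satisfies $|Y(y)|=O(\sqrt{\log(2+|y|)})$ almost surely \cite[Corollary B.2]{GL}, and hence so does $Z$.

Extend $p$ by $p(0)$ on the negative half line. Let $Z^{\rm out}$ solve \eqref{E:trunc} with $r=p$, started from $-\infty$. Reversing the direction of $x$, let $Z^{\rm in}$ solve
\[\mathrm dZ=F(p(x),Z)\dd x-\si\dd W,\]
started from $+\infty$. The restriction of $Z^{\rm in}$ to $[R,\infty)$ depends only on the noise there. Since $p^2/\log x\to\infty$, almost surely
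\begin{equation}\label{E:small}
Z^{\rm out}(x)=o(p(x))\quad\text{and}\quad Z^{\rm in}(x)=o(p(x)),\qquad x\to\infty.
\end{equation}
Let $\bar\OO$ and $\bar\NN$ be the laws of $Z^{\rm out}$ and $Z^{\rm in}$ on $[0,\infty)$.

\subsubsection{Step 3. Entropy of the Reversal}

We prove that $\bar\OO\approx\bar\NN$. For $L>0$, let $Z^L$ be defined like $Z^{\rm in}$, with $p(x)$ replaced by $p(\min(x,L))$. Let $\bar\OO_L$ and $\bar\NN_L$ be the laws of $Z^{\rm out}$ and $Z^L$ on $[0,L]$. The first process starts at $0$ with law $\pi_{p(0)}$. The second starts at $L$ with law $\pi_{p(L)}$ and runs backward.

Let $\mathbf M$ be the law of $z+\si W$ on $[0,L]$, integrated over $z\in\R$. This measure is invariant under time reversal. The drift $F$ is Lipschitz in $z$ on $[0,L]$, so Girsanov's theorem and It\^o's formula for $\Phi(p(x),Z(x))$ give
\begin{align*}
\log\frac{\mathrm d\bar\OO_L}{\mathrm d\mathbf M}=\text{const}&-\frac{\Phi(p(0),Z(0))+\Phi(p(L),Z(L))}{\si^2}\\
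&+\int_0^L\Big(\frac{\partial_zF}2-\frac{F^2}{2\si^2}\Big)(p,Z)\dd x+\frac1{\si^2}\int_0^Lp'\,G(p,Z)\dd x.
\end{align*}
The same computation in reversed time gives the density of $\bar\NN_L$. Only the constant and the sign of the last term change. Writing $\operatorname{Ent}$ for relative entropy, we obtain
\begin{multline}\label{E:ent}
\operatorname{Ent}(\bar\OO_L|\bar\NN_L)+\operatorname{Ent}(\bar\NN_L|\bar\OO_L)\\
=\frac2{\si^2}\int_0^Lp'(x)\Big(\E\,G\big(p(x),Z^{\rm out}(x)\big)-\E\,G\big(p(x),Z^L(x)\big)\Big)\dd x.
\end{multline}

We compare both expectations with their common equilibrium value. Fix $x\in[0,L]$. Let $Z^*$ solve \eqref{E:trunc} with the constant $r=p(x)$, started from $-\infty$ and driven by the same noise as $Z^{\rm out}$. By \eqref{E:F}, the function $\delta:=|Z^{\rm out}-Z^*|$ satisfies
\[\delta'(y)\leq-p(x)\delta(y)+3|p(y)-p(x)|\,|Z^{\rm out}(y)|\]
almost everywhere. Gr\"onwall's and Minkowski's inequalities, together with the moment bound, yield
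\[\E[\delta(x)^2]^{1/2}\leq3\si\int_{-\infty}^x\e^{-p(x)(x-y)}|p(y)-p(x)|\dd y\leq\frac{3\si}{p(x)}\int_0^x\e^{-p(x)(x-y)}|p'(y)|\dd y.\]
Since $|G(r,z)-G(r,z')|\leq3(|z|+|z'|)|z-z'|$, Cauchy-Schwarz gives
\[\Big|\E\,G\big(p(x),Z^{\rm out}(x)\big)-\int G(p(x),z)\,\pi_{p(x)}(\mathrm dz)\Big|\leq\frac{C\si^2}{p(x)}\int_0^\infty\e^{-p(x)|x-y|}|p'(y)|\dd y.\]
The reversed argument gives the same bound for $Z^L(x)$. Therefore \eqref{E:ent} is at most
\[C\int_0^\infty\!\!\int_0^\infty\frac{|p'(x)|}{p(x)}\;p(y)\e^{-p(x)|x-y|}\;\frac{|p'(y)|}{p(y)}\dd x\dd y.\]
This does not depend on $L$, and it is finite by Lemma \ref{L:schur} with $w=p$, $m=1$ and $c=\frac12$.

Restricting paths to $[0,R]$ can only decrease relative entropy. On $[0,R]$, the process $Z^L$ converges uniformly in probability to $Z^{\rm in}$ as $L\to\infty$, by contraction. By lower semicontinuity, both relative entropies between the restrictions of $\bar\OO$ and $\bar\NN$ to $[0,R]$ are bounded uniformly in $R$. Letting $R\to\infty$ shows that $\operatorname{Ent}(\bar\OO|\bar\NN)$ and $\operatorname{Ent}(\bar\NN|\bar\OO)$ are finite. Hence $\bar\OO\approx\bar\NN$.

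\subsubsection{Step 4. Removing the Truncation}

For $R\in\mathbb N$, let $S_R$ be the set of paths with $|Z(x)|\leq p(x)/2$ for all $x\geq R$. By \eqref{E:small}, $\bar\NN$ and $\bar\OO$ are carried by $\bigcup_RS_R$.

\emph{Inward laws.} By \eqref{E:small}, $Z^{\rm in}$ solves \eqref{E:in} for large $x$. There, $\exp(-\int(p+Z^{\rm in}))$ is a square-integrable solution at energy $\la$, and so it is a multiple of $u_\la^+$. Thus $Z=-(u^+_\la)'/u_\la^+-p$ agrees with $Z^{\rm in}$ near infinity, and $\NN$ is carried by $\bigcup_RS_R$.

The original and truncated equations agree in the strip $|z|\leq p/2$. By uniqueness, $Z$ is defined and stays in the strip on $[R,\infty)$ if and only if $Z^{\rm in}$ does, and then the two paths coincide there. Condition on the noise on $[R,\infty)$, and suppose that this event occurs. On $[0,R]$, both processes are then diffusions run backward from the same point. By (G) their laws, restricted to non-explosion, are equivalent. Hence $\NN\approx\bar\NN$ on each $S_R$, and so $\NN\approx\bar\NN$.

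\emph{Outward laws.} For large $x$, the function $\phi_+:=\exp\int(p+Z^{\rm out})$ is a solution at energy $\la$ for the partner potential plus noise, and it grows at least exponentially. Near infinity, every solution has the form
\[\phi(x)=\phi_+(x)\Big(c_1+c_2\int_x^\infty\phi_+^{-2}\Big).\]
If $c_1\neq0$, then $\phi'/\phi-\phi_+'/\phi_+\to0$. For each realization of the noise, $c_1$ vanishes for at most one initial slope $a$. By Fubini's theorem and \eqref{E:small}, $\OO$ is carried by $\bigcup_RS_R$.

By the Markov property, the restriction of $\OO$ or $\bar\OO$ to $S_R$ consists of a law on $[0,R]$ followed by a sub-Markov kernel from $Z(R)$. The kernel is the same for both, since \eqref{E:out} and its truncation agree in the strip. The laws on $[0,R]$ are equivalent by (G), since $\pi_{p(0)}$ is equivalent to Lebesgue measure. Thus $\OO\approx\bar\OO$.

Altogether, $\NN\approx\bar\NN\approx\bar\OO\approx\OO$.\qed

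\subsection{Proof of Proposition \ref{P:ground}}\label{S:ground}

Let $\mathsf W:=\{\omega\in C[0,1]:\omega(0)=0\}$, let $\gamma$ be the law of $\si W$ on $\mathsf W$, and let $\mathsf H\subset\mathsf W$ be the Cameron-Martin space. We use the following special case of Ramer's theorem.

\begin{theorem}[\cite{Ramer}]\label{T:ramer}
Let $\mathsf U\subset\mathsf W$ be open, and let $T:\mathsf U\to\mathsf W$ be injective. Suppose that $T-\mathrm{Id}$ is a continuously Fr\'echet differentiable map from $\mathsf U$ to $\mathsf H$, and that $DT(\omega)$ is injective on $\mathsf H$ for every $\omega\in\mathsf U$. Then, for Borel sets $S\subset\mathsf U$, we have $\gamma(S)=0$ if and only if $\gamma(T(S))=0$.
\end{theorem}

The usual hypotheses follow from these. A bounded operator $\mathsf W\to\mathsf H$ is compact on $\mathsf W$ and Hilbert-Schmidt on $\mathsf H$, with Hilbert-Schmidt norm controlled by its operator norm. Hence $DT$ is invertible by the Fredholm alternative, and $T$ is a homeomorphism onto an open set.

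\subsubsection{Step 1. Change of Variables on $[0,1]$}

Condition on the noise outside $(0,1)$. Let $\la^*$ be the lowest Dirichlet eigenvalue on $(1,\infty)$ in Case 2-R, and on $(-\infty,0)\cup(1,\infty)$ in Case 1. For $\la<\la^*$, put
\[a(\la):=\begin{cases}\al&\text{(Case 2-R)},\\-(u_\la^-)'(0)/u^-_\la(0)&\text{(Case 1)},\end{cases}\qquad b(\la):=-(u^+_\la)'(1)/u^+_\la(1).\]
These objects are determined by the conditioning. By Lemma \ref{L:sturm} (2) and its reflection, $a$ and $b$ are analytic, with $a'\geq0$ and $b'<0$.

Let $\mathsf U:=\{\omega\in\mathsf W:\omega(1)<\la^*\}$. To $\omega\in\mathsf U$ associate
\begin{equation}\label{E:param}
\la:=\omega(1),\qquad P(x):=(1-x)a(\la)+xb(\la)-\big(\omega(x)-x\omega(1)\big).
\end{equation}
This parametrizes bijectively the pairs $(\la,P)$ with $\la<\la^*$ and $P\in C[0,1]$ going from $a(\la)$ to $b(\la)$. Define $T(\omega):=Q_\la^-[P]$, that is,
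\[T(\omega)(x)=\omega(x)+\big(a(\la)-b(\la)\big)x+\int_0^xP^2.\]
The map $T-\mathrm{Id}$ is continuously differentiable into $\mathsf H$.

We check that $T$ is a bijection from $\mathsf U$ onto $\mathsf W$. Any choice of $Q|_{[0,1]}\in\mathsf W$, together with the fixed increments elsewhere, gives a confining $Q$. By Lemma \ref{L:sturm} (1) and (2), its ground state $\psi$ has energy $\la<\la^*$, and $P=-\psi'/\psi$ goes from $a(\la)$ to $b(\la)$. The corresponding $\omega$ satisfies $T(\omega)=Q|_{[0,1]}$. Conversely, suppose that $T(\omega)=Q|_{[0,1]}$. Gluing $\exp(-\int P)$ to the solutions $u_\la^\pm$ gives a positive square-integrable solution that satisfies the boundary condition. This must be the ground state, so $\omega$ is unique.

Next, suppose that $DT(\omega)\eta=0$ with $\eta\in\mathsf H$. Let $\dot\la$ and $\dot P$ be the derivatives of \eqref{E:param} in the direction $\eta$. Then $\dot P'=\dot\la+2P\dot P$. With $\psi=\exp(-\int P)$, this says that $(\psi^2\dot P)'=\dot\la\psi^2$. Integration gives
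\[\dot\la\Big(\psi(1)^2b'(\la)-\psi(0)^2a'(\la)-\int_0^1\psi^2\Big)=0.\]
The bracket is negative, so $\dot\la=0$. Then $\dot P(0)=0$, hence $\dot P=0$ and $\eta=0$.

The conditional law of $Q|_{[0,1]}$ is equivalent to $\gamma$. By Theorem \ref{T:ramer}, that of $\omega=T^{-1}(Q|_{[0,1]})$ is equivalent to $\gamma$ restricted to $\mathsf U$. Under $\gamma$, the endpoint $\omega(1)$ is Gaussian and independent of the bridge $\omega(x)-x\omega(1)$. Let $\mathbf B^{a,b}$ be the law of the Brownian bridge from $a$ to $b$ on $[0,1]$ with variance parameter $\si^2$. We conclude that the conditional law of $(\la_1(\hat H),P|_{[0,1]})$ is equivalent to
\begin{equation}\label{E:bridge}
\mathbf 1_{\{\la<\la^*\}}\dd\la\;\mathbf B^{a(\la),b(\la)}.
\end{equation}

\subsubsection{Step 2. Gluing}

Consider Case 2-R. Let $P_0$ and $P_1$ be the restrictions of $P=-\psi'/\psi$ to $[0,1]$ and $[1,\infty)$. Note that $P_1=-(u_\la^+)'/u^+_\la$ at $\la=\la_1(\hat H)$. Let $\NN_{\la,1}$ and $\OO^b_{\la,1}$ be the inward and outward laws on $[1,\infty)$. Proposition \ref{P:rev} applies to them, since $V(1+\cdot)$ is regular with partner $V^{(1)}(1+\cdot)$.

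Average \eqref{E:bridge} over the conditioning and apply Fubini's theorem. The law of $(\la_1(\hat H),P_0,P_1)$ is then seen to be equivalent to
\[\mathrm d\la\;\NN_{\la,1}(\mathrm dP_1)\,\mathbf B^{\al,P_1(1)}(\mathrm dP_0)\ \approx\ \mathrm d\la\int_\R\mathbf B^{\al,b}(\mathrm dP_0)\,\OO^b_{\la,1}(\mathrm dP_1)\dd b.\]
The measure $\int\mathbf B^{\al,b}\dd b$ is equivalent to the law of $\al+\si W$ on $[0,1]$. By (G), it is also equivalent to the law on $[0,1]$ of the outward diffusion
\[\mathrm dP=(V^{(1)}-\la-P^2)\dd x+\si\dd W,\qquad P(0)=\al,\]
restricted to non-explosion. By the Markov property at $1$, the integral over $b$ above is therefore equivalent to $\OO^\al_\la$. This proves the proposition in Case 2-R.

In Case 1, averaging \eqref{E:bridge} produces one more independent factor. It is the inward law of $x\mapsto-P(-x)$, $x\geq0$, for the potential $V_-$, and the bridge starts from the corresponding value of $P(0)$. By Proposition \ref{P:rev}, we may replace this factor by Lebesgue measure for $a=P(0)$, followed by the outward law for $V_-$ started at $-a$. The latter is the law of the reflected left half of $\phi'/\phi$, where $\phi(0)=1$ and $\phi'(0)=a$. For each $a$, the argument for Case 2-R applies to the positive half line with $\al=a$. The two halves together give $\mathrm d\la\int\OO_\la^a\dd a$.\qed

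\appendix

\section{Sturm-Liouville Theory}\label{A:SL}

\subsection{Proof of Lemma \ref{L:sturm}}

Put $\varrho(x):=\exp(2\int_0^xQ)$. The substitution $u=\varrho^{1/2}v$ is unitary from $L^2(\varrho\dd x)$ to $L^2$. It preserves the boundary conditions, since $Q(0)=0$, and it turns the equation into
\[-(\varrho v')'-Q^2\varrho v=\la\varrho v.\]
This is the reduction attributed to Bloemendal in \cite[Section 1.1]{GL}. The coefficients are continuous, so classical Sturm-Liouville theory applies; see \cite[Chapter 9]{Teschl} and \cite[Chapter 14]{Weidmann}.

Given $\la$, choose $R$ such that $\mathfrak t_Q(f)\geq(\la+1)\|f\|_2^2$ for $f$ compactly supported in $\{|x|\geq R\}$. No solution then has two zeros in $[R,\infty)$, or two in $(-\infty,-R]$. Non-oscillation at every energy implies that the spectrum is discrete and bounded below.

The infinite ends are limit point. Otherwise, say at $+\infty$, a solution $u$ with $u(R)=0$ would be square integrable on $[R,\infty)$. Extend $u$ by zero, and take compactly supported cutoffs $\chi_n\to1$ with $\|\chi_n'\|_\infty\to0$. Then
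\[\|\chi_nu\|_2^2\leq\mathfrak t_Q(\chi_nu)-\la\|\chi_nu\|_2^2=\|\chi_n'u\|_2^2\to0,\]
a contradiction. The existence and uniqueness of $u^\pm_\la$, simplicity, and the analyticity in (2) are now standard. The derivative in (2) equals $-\int_c^\infty(u_\la^+)^2/u_\la^+(c)^2$.

The statements about zeros follow from two observations. First, a solution without zeros that satisfies the boundary condition forces $\la\leq\la_1$, by \eqref{E:factor} below. For the Dirichlet operator, any solution without zeros does so. Second, suppose that a solution satisfies the boundary or integrability condition at one end and vanishes at an interior point. Cutting it off at that point gives a test function of energy $\la$ that is not an eigenfunction, so $\la>\la_1$.

Finally, the function in (2) with $c=0$ is strictly decreasing and equals $\al$ at $\la=\la_1^\al(Q)$ for real $\al$. This gives the last assertions of (2) and (3).\qed

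\subsection{Proof of Lemma \ref{L:darboux}}

For smooth compactly supported $f$ on the half line, integration by parts gives
\begin{equation}\label{E:factor}
\mathfrak t_{Q^\pm}(f)\pm P(0)f(0)^2-\la\|f\|_2^2=\|\mp f'+Pf\|_2^2.
\end{equation}
On the line the boundary term is absent.

Let $D$ and $\tilde D$ be the maximal operators $f\mapsto f'+Pf$ and $f\mapsto-f'+Pf$ in $L^2$. On the half line, let $D_0$ and $\tilde D_0$ be their restrictions to $f(0)=0$. Cutting off and smoothing shows that the smooth compactly supported functions are a core for each, where for $D_0$ and $\tilde D_0$ they are required to vanish near $0$. Hence $D^*=\tilde D$ on the line, while $D^*=\tilde D_0$ and $D_0^*=\tilde D$ on the half line.

By \eqref{E:factor}, after subtracting $\la$ the first two pairs in the lemma are $(D^*D,DD^*)$, and the third is $(D_0^*D_0,D_0D_0^*)$. For a closed densely defined operator $D$, the operators $D^*D$ and $DD^*$ are unitarily equivalent on the orthogonal complements of their kernels \cite{Deift}. The kernels of $D$ and $\tilde D$ consist of the square-integrable multiples of $\psi$ and $1/\psi$, respectively, and those of $D_0$ and $\tilde D_0$ are trivial.\qed

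\end{document}
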